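\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\FR}{{}^{f^n}\!\!R}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\IPD}{IPD}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
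\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On line bundles and the rigidity of Frobenius]
{On line bundles and the rigidity of the Frobenius endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{rigidity, Frobenius endomorphism, Picard group, divisor class group}
\subjclass[2020]{Primary 13A35; Secondary 13C20, 13D07}

\begin{abstract}
Dao, Li and Miller proved that if the Frobenius endomorphism of a Gorenstein local ring of characteristic $p$ and dimension at least three is locally strongly rigid, then the Picard group of the punctured spectrum has no $p$-torsion. They deduced this from a theorem on associated primes, which rests on Cohen--Macaulay approximation. We give a short direct proof of their result in its full form, by describing a line bundle with two matrices and taking a determinant. The proof needs neither the Gorenstein property nor rigidity at nonmaximal primes. The same lemma on pairs of matrices also yields their theorem on associated primes, without approximations.
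\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Over a local ring $R$ of characteristic $p>0$, much homological information survives when the entries of a matrix are raised to the $p$th power. For some rings this operation detects finite projective dimension at a single spot of a resolution. This note gives a direct explanation of why such rings have no $p$-torsion in their local Picard groups.

We begin with some background. Write $\FR$ for $R$ regarded as a module over itself through the $n$th iterate of the Frobenius endomorphism $f$. By a theorem of Kunz \cite{K}, this module is flat exactly when $R$ is regular. Peskine and Szpiro \cite{PS} showed that $\Tor_i^R(M,\FR)=0$ for all $i,n>0$ when $M$ has finite projective dimension, and Herzog \cite{He} proved the converse. One calls $\FR$ \emph{strongly rigid} if the vanishing of one such $\Tor$ module already forces $\pd M<\infty$. The principal examples come from \cite{AM,Du}.

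\begin{thm}[Avramov--Miller, Dutta]\label{AMD}
If $R$ is a local complete intersection of characteristic $p$, then $\FR$ is strongly rigid for every $n>0$.
\end{thm}

Dao, Li and Miller \cite{DLM} drew two main consequences from strong rigidity over a Gorenstein ring. One concerns associated primes \cite[Theorem 2.5]{DLM}, and the other, deduced from it, concerns reflexive ideals and $p$-torsion \cite[Theorem 2.9]{DLM}. We prove both, independently of each other. Section~\ref{line} treats the second, under weaker hypotheses than the original ones.

\medskip
\noindent\textbf{Theorem~\ref{class}.} \emph{Let $R$ be a local ring such that $\FR$ is strongly rigid for some $n>0$, and set $q=p^n$.}
\begin{enumerate}
\item \emph{Assume that $R$ satisfies $(S_2)$. Let $I$ be a reflexive ideal, locally free in codimension $2$, with $\Hom_R(I,I)\cong R$. If $I^{(q)}$ satisfies $(S_3)$, then $I$ is principal.}
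\item \emph{If $\depth R\geq3$, then the Picard group of the punctured spectrum of $R$ has no $p$-torsion.}
\item \emph{If $R$ satisfies $(R_2)$ and $(S_3)$, then $\Cl(R)$ has no $p$-torsion.}
\end{enumerate}
\medskip

The proof in \cite{DLM} takes four steps. It establishes the theorem on associated primes, using Cohen--Macaulay approximation \cite{ABu} and the Peskine--Szpiro theorem. It writes $I$ as a colon ideal $(a:b)$ by primary decomposition. It then counts depths along $R/(a^q,b^q)$ at a minimal prime of the locus where $I$ has infinite projective dimension. Finally it invokes the fact that $I$ is principal if $\pd I<\infty$.

We dispense with the first three steps. A line bundle $\cL$ is the kernel in an exact sequence $0\to\cL\to\cO^a\xrightarrow{\alpha}\cO^b\xrightarrow{\beta}\cO^c$. If $H^1(\cL^q)=0$, then rigidity gives $\coker\beta$ a finite free resolution. The determinant of this cokernel is $\cL^{-1}$, so $\cL$ is trivial. We never need to study the projective dimension of $I$ itself.

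In Section~\ref{primes} the same use of rigidity gives the other theorem, with the dual of a minimal resolution in place of a Cohen--Macaulay approximation.

\medskip
\noindent\textbf{Theorem~\ref{ass}.} \emph{Let $R$ be a Gorenstein local ring and $M$ an $R$-module. Let $\p$ be minimal among the primes at which $M$ has infinite projective dimension. If $\FR_\p$ is strongly rigid, then $\p\in\Ass F^n(M)$.}
\medskip

Section~\ref{examples} contains two examples.

The individual tools are old, and the contribution here is the route through them. Lemma~\ref{key} is a matrix form of the surjection onto $\Tor_1$ in the Auslander--Bridger sequence \cite[2.8]{ABr}. Its combination with rigidity goes back to Auslander and Jothilingam \cite{Jo}; see \cite[4.2]{CGZS}. The closest argument known to us is Dao's proof that $\Pic$ of the punctured spectrum of a three-dimensional hypersurface is torsion-free. He too passes from a depth condition to the vanishing of $\Tor_1$ of the cokernel of a dualized second differential \cite[Lemma 2.3 and Proposition 3.2]{Dao}, and then continues with Cohen--Macaulay approximation and Hochster's theta invariant. Taking the determinant of a finite free resolution is the classical way to prove a divisorial ideal principal; compare \cite[VII, \S4, no.~7]{Bo}. Related results on local cohomology of tensor products with rigid modules appear in \cite{ACS}.

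For complete intersections of dimension at least three, the Picard group of the punctured spectrum is now known to be torsion-free in every characteristic. This was conjectured by Gabber and proved by \v{C}esnavi\v{c}ius and Scholze \cite{CS}, who attribute the case of characteristic $p$ to \cite[Theorem 5]{Ga} and \cite{DLM}. Those results on complete intersections do not cover the hypothesis of strong rigidity considered here.

We close the introduction with notation. Throughout, $(R,\m)$ is a Noetherian local ring of prime characteristic $p$, the integer $n$ is positive, and $q=p^n$. Modules other than $\FR$ are finitely generated. We put $F^n(M)=M\otimes_R\FR$, and $R$ acts on this module and on $\Tor_i^R(M,\FR)$ through the second factor. These constructions commute with localization. For a matrix $\alpha$ over $R$, the map $F^n(\alpha)$ is given by the matrix $\alpha^{[q]}$ whose entries are the $q$th powers of those of $\alpha$. We write $(-)^*=\Hom_R(-,R)$, and $I^{(q)}$ is the $q$th symbolic power of $I$. A module $D$ satisfies $(S_j)$ if $\depth D_\p\geq\min\{j,\dim R_\p\}$ for all primes $\p$.

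\section{Strong rigidity of Frobenius and triviality of line bundles}\label{line}

In this section we prove a criterion for a line bundle to be trivial and read off Theorem~\ref{class}. First we recall the terminology of \cite{DLM}.

\begin{defn}
The module $\FR$ is \emph{strongly rigid} if every $R$-module $M$ with $\Tor_i^R(M,\FR)=0$ for some $i>0$ has finite projective dimension. It is \emph{locally strongly rigid} if $\FR_\p$ is strongly rigid over $R_\p$ for every prime $\p$.
\end{defn}

Rigidity enters our arguments only through the next lemma. The complex in it is not assumed to be exact.

\begin{lemma}\label{key}
Suppose that $\FR$ is strongly rigid. Let $R^a\xrightarrow{\alpha}R^b\xrightarrow{\beta}R^c$ be a complex. If $\ker\beta^{[q]}=\im\alpha^{[q]}$, then $\coker\beta$ has finite projective dimension.
\end{lemma}

\begin{proof}
Choose a matrix $\gamma$ with $\im\gamma=\ker\beta$. Then $\alpha=\gamma\delta$ for some matrix $\delta$, so $\ker\beta^{[q]}=\im\alpha^{[q]}\subseteq\im\gamma^{[q]}$. Hence
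\[
\Tor_1^R(\coker\beta,\FR)=\ker\beta^{[q]}/\im\gamma^{[q]}=0.\qedhere
\]
\end{proof}

Recall that a bounded exact sequence of vector bundles splits locally. It therefore stays exact under dualizing and under any pullback, and the alternating tensor product of the determinants of its terms is trivial.

\begin{thm}\label{bundle}
Suppose that $\FR$ is strongly rigid, and let $V\subseteq\Spec R$ be an open set with $\Gamma(V,\cO_V)=R$. If $\cL$ is a line bundle on $V$ with $H^1(V,\cL^q)=0$, then $\cL$ is trivial.
\end{thm}

\begin{proof}
Every coherent sheaf on $V$ is the restriction of an $R$-module, so there is an exact sequence $\cO_V^c\to\cO_V^b\to\cO_V^a\to\cL^{-1}\to0$. The kernel of its first map is a vector bundle. Dualizing, we obtain an exact sequence of vector bundles
\begin{equation}\label{seq}
0\to\cL\to\cO_V^a\xrightarrow{\ \alpha\ }\cO_V^b\xrightarrow{\ \beta\ }\cO_V^c\to\cE\to0.
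\end{equation}
Since $\Gamma(V,\cO_V)=R$, the maps $\alpha$ and $\beta$ are matrices over $R$ with $\beta\alpha=0$.

Pull \eqref{seq} back along the $n$th iterate of the Frobenius morphism of $V$. This raises transition functions and matrix entries to the $q$th power. So if $\cK$ is the kernel of $\beta^{[q]}\colon\cO_V^b\to\cO_V^c$, the sequence
\[
0\to\cL^q\to\cO_V^a\xrightarrow{\ \alpha^{[q]}\ }\cK\to0
\]
is exact. As $H^1(V,\cL^q)=0$, the matrix $\alpha^{[q]}$ maps $R^a$ onto $\Gamma(V,\cK)$, which is the kernel of $\beta^{[q]}\colon R^b\to R^c$. By Lemma~\ref{key}, the cokernel of $\beta\colon R^b\to R^c$ has a finite free resolution.

On $V$ this resolution becomes a finite resolution of $\cE$ by trivial bundles, so $\det\cE$ is trivial. But \eqref{seq} shows that $\det\cE\cong\cL^{-1}$.
\end{proof}

To translate this into a statement about ideals we use the standard description of depth by local cohomology \cite[Proposition 2.2 and Theorem 3.8]{Ha}.

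\begin{fact}\label{depth}
Let $V\subseteq\Spec R$ be open and let $D$ be an $R$-module. If $\depth D_\p\geq2$ for all $\p\notin V$, then $\Gamma(V,\widetilde D)=D$. If $\depth D_\p\geq3$ for all $\p\notin V$, then also $H^1(V,\widetilde D)=0$.
\end{fact}

\begin{thm}\label{class}
Let $R$ be a local ring such that $\FR$ is strongly rigid for some $n>0$, and set $q=p^n$.
\begin{enumerate}
\item Assume that $R$ satisfies $(S_2)$. Let $I$ be a reflexive ideal, locally free in codimension $2$, with $\Hom_R(I,I)\cong R$. If $I^{(q)}$ satisfies $(S_3)$, then $I$ is principal.
\item If $\depth R\geq3$, then the Picard group of the punctured spectrum of $R$ has no $p$-torsion.
\item If $R$ satisfies $(R_2)$ and $(S_3)$, then $\Cl(R)$ has no $p$-torsion.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $V$ be the open set where $I$ is locally free. The primes outside $V$ have height at least $3$, so $\Gamma(V,\cO_V)=R$ by Fact~\ref{depth}. Being reflexive, $I$ is the kernel of a map of free modules, and hence $\Gamma(V,\widetilde I)=I$.

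Since $\Hom_R(I,I)\cong R$, the bundle $\cL=\widetilde I|_V$ has rank one. Thus on $V$ the ideal $I$ is locally generated by a nonzerodivisor, whose powers have no embedded primes because $R$ satisfies $(S_2)$. So $I^{(q)}$ restricts to $\cL^q$ on $V$, and Fact~\ref{depth} gives $H^1(V,\cL^q)=0$. By Theorem~\ref{bundle}, $\cL$ is trivial, and $I=\Gamma(V,\cL)\cong R$.

(2) Let $V$ be the punctured spectrum. By Fact~\ref{depth}, $\Gamma(V,\cO_V)=R$ and $H^1(V,\cO_V)=0$. If $\cL^p$ is trivial, then so is $\cL^q$, and Theorem~\ref{bundle} applies.

(3) The ring $R$ is a normal domain. A class killed by $p$ is represented by a nonzero reflexive ideal $I$ with $I^{(q)}\cong R$. We have $\Hom_R(I,I)\cong R$ by normality, and $I$ is locally free in codimension $2$ by $(R_2)$. Now apply (1).
\end{proof}

\begin{rmk}
A Gorenstein ring satisfies every $(S_j)$ and has depth equal to its dimension, and a locally strongly rigid module is strongly rigid. Thus Theorem~\ref{class} contains all of \cite[Theorem 2.9]{DLM}. The assertion there about the punctured spectrum is to be read with $\dim R\geq3$, as in its proof; see Example~\ref{dimtwo}.
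\end{rmk}

Theorem~\ref{AMD} supplies the hypothesis in the case of greatest interest.

\begin{cor}
If $R$ is a local complete intersection of dimension at least $3$, then the Picard group of its punctured spectrum has no $p$-torsion. If $R$ also satisfies $(R_2)$, the same holds for $\Cl(R)$.
\end{cor}

\section{Strong rigidity of Frobenius and associated primes}\label{primes}

We now apply Lemma~\ref{key} to the dual of a minimal resolution. Nothing from this section was used above. As in \cite{DLM}, put
\begin{align*}
\IPD(M)&=\{\p\in\Spec R\mid\pd_{R_\p}M_\p=\infty\},\\
\SR_n(R)&=\{\p\in\Spec R\mid\FR_\p\text{ is strongly rigid}\}.
\end{align*}
Apart from the Auslander--Buchsbaum formula, we need one classical theorem, which the original proof also uses.

\begin{fact}[{\cite[I, Th\'eor\`eme 1.7]{PS}}]\label{PS}
If $\pd M<\infty$, then $\Tor_j^R(M,\FR)=0$ for all $j>0$.
\end{fact}

\begin{thm}\label{ass}
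Let $R$ be a Gorenstein local ring and $M$ an $R$-module. Then
\[
\min\IPD(M)\cap\SR_n(R)\subseteq\Ass F^n(M).
\]
In particular, if $\FR$ is locally strongly rigid, then $\min\IPD(M)\subseteq\Ass F^n(M)$.
\end{thm}

\begin{proof}
After localizing, we may assume that $\IPD(M)=\{\m\}$ and that $\FR$ is strongly rigid. Suppose that $\m\notin\Ass F^n(M)$. Let $(P,\partial)$ be the minimal free resolution of $M$, and set $C=F^n(P)$ and $d=\dim R$. We claim that
\[
\Ext_R^{d-j}(H_j(C),R)=0\qquad\text{for all }j\geq0.
\]
For $j>0$ this holds because $\depth R=d$ and $H_j(C)$ has finite length, by Fact~\ref{PS}. For $j=0$, take $x\in\m$ regular on $H_0(C)=F^n(M)$. Since $\Ext_R^{d+1}(-,R)=0$, multiplication by $x$ is surjective on $\Ext_R^d(H_0(C),R)$, and Nakayama's lemma finishes the proof of the claim.

The spectral sequence $\Ext_R^i(H_j(C),R)\Rightarrow H^{i+j}(C^*)$ now gives $H^d(C^*)=0$. As $C^*=F^n(P^*)$, Lemma~\ref{key} applies to $P_{d-1}^*\to P_d^*\to P_{d+1}^*$, where $P_{-1}=0$. Thus $N=\coker\partial_{d+1}^*$ has finite projective dimension.

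On the other hand, $\Ext_R^i(M,R)=0$ for $i>d$, so
\[
0\to N\to P_{d+2}^*\to P_{d+3}^*\to\cdots
\]
is exact. Hence $\depth N\geq d$, and $N$ is free by the Auslander--Buchsbaum formula. The image of $\partial_{d+1}^*$ is then a direct summand of $P_{d+1}^*$ contained in $\m P_{d+1}^*$. So $\partial_{d+1}=0$, contradicting $\pd M=\infty$.
\end{proof}

\begin{rmk}
In other words, the proof shows that $\Ext_R^d(M,\FR)=0$ and then that $\pd M<\infty$. The second step is an instance of the Auslander--Jothilingam argument; for finitely generated rigid-test modules see \cite[Theorem 1.1]{CGZS}. A similar spectral sequence is used in \cite[Proposition 3.6]{CGZS}.
\end{rmk}

A nonempty set of primes has a minimal element, so we also recover \cite[Corollary 2.6]{DLM}.

\begin{cor}
Suppose that $R$ is Gorenstein and $\FR$ is locally strongly rigid. Then $\pd M<\infty$ if and only if $\pd_{R_\p}M_\p<\infty$ for every $\p\in\Ass F^n(M)$.
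\end{cor}

\section{Two examples}\label{examples}

The first example is the usual reason for excluding dimension two.

\begin{eg}\label{dimtwo}
Let $k$ be a field of characteristic $p$ and $R=k[[x,y,z]]/(xy-z^p)$. Then $\FR$ is locally strongly rigid by Theorem~\ref{AMD}. The punctured spectrum is regular, and its Picard group is $\Cl(R)\cong\mathbb Z/p\mathbb Z$. So the bound on the depth in Theorem~\ref{class}(2) is sharp.
\end{eg}

Read in reverse, Theorem~\ref{bundle} produces rings whose Frobenius is not strongly rigid. The next example extends \cite[Example 3.2]{DLM}, where $l$ divides $d$ and $q\equiv0$ or $1$ modulo $l$.

\begin{eg}
Let $S=k[x_1,\dots,x_d]$ with $d\geq3$, and let $l\geq2$. Let $T$ be the $l$th Veronese subring of $S$, let $R$ be its localization at the homogeneous maximal ideal, and let $V$ be the punctured spectrum of $R$. Put
\[
M_i=\Bigl(\bigoplus_{j\equiv i\ (\mathrm{mod}\ l)}S_j\Bigr)\otimes_TR .
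\]
Each $M_i$ is a direct summand of $S\otimes_TR$, so it has depth $d$. Where $x_t^l$ is invertible, $M_i$ is free with basis $x_t^i$. Hence $M_1$ restricts to a line bundle $\cL$ on $V$, and $M_q$ restricts to $\cL^q$. By Fact~\ref{depth}, we have $\Gamma(V,\cO_V)=R$ and $H^1(V,\cL^q)=0$, while $\Gamma(V,\cL)=M_1$ needs $d$ generators. Thus $\cL$ is not trivial, and $\FR$ is not strongly rigid for any $n>0$.
\end{eg}

\begin{thebibliography}{99}

\bibitem{ACS} M. Asgharzadeh, O. Celikbas and A. Sadeghi, \emph{A study of the cohomological rigidity property}, arXiv:2009.06481.

\bibitem{ABr} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem{ABu} M. Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France \textbf{38} (1989), 5--37.

\bibitem{AM} L. L. Avramov and C. Miller, \emph{Frobenius powers of complete intersections}, Math. Res. Lett. \textbf{8} (2001), 225--232.

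\bibitem{Bo} N. Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem{CGZS} O. Celikbas, M. Gheibi, M. Rahro Zargar and A. Sadeghi, \emph{Homological dimensions of rigid modules}, arXiv:1405.5188.

\bibitem{CS} K. \v{C}esnavi\v{c}ius and P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. (2) \textbf{199} (2024), 51--180.

\bibitem{Dao} H. Dao, \emph{Picard groups of punctured spectra of dimension three local hypersurfaces are torsion-free}, Compos. Math. \textbf{148} (2012), 145--152; arXiv:1004.0471.

\bibitem{DLM} H. Dao, J. Li and C. Miller, \emph{On the (non)rigidity of the Frobenius endomorphism over Gorenstein rings}, Algebra Number Theory \textbf{4} (2010), 1039--1053; arXiv:0911.4268.

\bibitem{Du} S. P. Dutta, \emph{On modules of finite projective dimension over complete intersections}, Proc. Amer. Math. Soc. \textbf{131} (2003), 113--116.

\bibitem{Ga} O. Gabber, \emph{On purity for the Brauer group}, in: Arithmetic algebraic geometry, Oberwolfach Rep. \textbf{1} (2004).

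\bibitem{Ha} R. Hartshorne, \emph{Local cohomology} (a seminar given by A. Grothendieck), Lecture Notes in Math. \textbf{41}, Springer, 1967.

\bibitem{He} J. Herzog, \emph{Ringe der Charakteristik $p$ und Frobeniusfunktoren}, Math. Z. \textbf{140} (1974), 67--78.

\bibitem{Jo} P. Jothilingam, \emph{A note on grade}, Nagoya Math. J. \textbf{59} (1975), 149--152.

\bibitem{K} E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{42} (1973), 47--119.

\end{thebibliography}

\end{document}
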